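\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hM}{\widehat M}
\newcommand{\hD}{\widehat D}
\newcommand{\ga}{\mathsf a}
\newcommand{\gb}{\mathsf b}
\newcommand{\gc}{\mathsf c}
\newcommand{\gd}{\mathsf d}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Periodic orbits of generalised $N$-centre problems]{A short proof of the existence of periodic orbits for generalised $N$-centre problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Baranzini and Canneori: at every energy above the supremum of the potential, the generalised $N$-centre problem has infinitely many collision-less periodic orbits on the plane for $N\ge3$, on the sphere for $N\ge5$, and on surfaces of positive genus. We minimise the Jacobi length among loops with a prescribed image in a group where two turns around a centre count for nothing. A collision would make that image conjugate to its inverse, and an explicit family of words excludes this. In a separate section the same words are used to construct a symbolic dynamics.
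\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A particle attracted by three or more fixed Newtonian centres in the plane has complicated dynamics at every positive energy, for reasons which are essentially topological \cite{Bol,KK}. Baranzini and Canneori \cite{BC} studied this phenomenon on a Riemannian surface, allowing each centre its own degree of homogeneity. Their main existence theorem provides infinitely many periodic orbits which avoid the centres, and most of its proof is spent on excluding collisions. Our aim is to show that, with a different topological constraint, this step takes only a few lines.

\subsection{Problem setting}

Let $(M,g)$ be a smooth, connected, orientable and complete Riemannian surface. Fix a set of \emph{centres} $\mathcal C=\{c_1,\dots,c_N\}\subset M$ and put $\hM=M\setminus\mathcal C$. The potential $V\in C^2(\hM)$ is given near each $c_j$ by
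\begin{equation}\label{eq:V}
V(q)=-\frac{m_j}{\alpha_j\,d_g(q,c_j)^{\alpha_j}}+W_j(q),\qquad m_j>0,\quad 1\le\alpha_j<2,
\end{equation}
where $W_j$ is smooth in a neighbourhood of $c_j$. Throughout the paper we fix an energy
\[
h>\sup_{\hM}V .
\]
A \emph{classical solution} with energy $h$ is a curve $q(t)$ in $\hM$ such that
\begin{equation}\label{eq:newton}
\frac{D}{dt}\dot q=-\nabla V(q),\qquad \frac12|\dot q|_g^2+V(q)=h .
\end{equation}

\subsection{Infinitely many periodic orbits}

Periodic solutions with different supports are called \emph{geometrically distinct}.

\begin{thm}\label{thm:main}
Problem \eqref{eq:newton} has infinitely many geometrically distinct periodic classical solutions whenever one of the following holds:
\begin{itemize}
\item $M=\R^2$ and $N\ge3$;
\item $M=\mathbb S^2$ and $N\ge5$;
\item $M$ has genus at least $1$ and $N\ge1$.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.2]{BC}, under slightly weaker assumptions. The metric on $\R^2$ need not be Euclidean, a non-compact surface need not be comparable with a surface in $\R^3$, and $V$ need not be bounded below at infinity.

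The idea of the proof is to map $\pi_1(\hM)$ to a group in which the loops around the centres have square $1$, and to minimise the Jacobi length among loops whose image is conjugate to a given element $w$. Near a centre, in the coordinate $z=\sqrt x$, this constraint disappears: all paths with the same endpoints are competitors. A shortest path through $z=0$ must be odd, so a colliding minimiser runs back and forth along a single arc. Then $w$ lies in a dihedral group and is conjugate to $w^{-1}$. It remains to write down infinitely many $w$ which are not.

\subsection{Symbolic dynamics and earlier work}

Let $\mathcal E_h=\{(q,v)\in T\hM:\frac12|v|_g^2+V(q)=h\}$ be the energy shell. For a finite set $S$, let $\sigma$ be the Bernoulli shift on $S^\Z$, $(\sigma s)_k=s_{k+1}$. As a complement to Theorem \ref{thm:main} we also recover \cite[Theorem 1.6]{BC}.

\begin{thm}\label{thm:symb}
Let $M=\R^2$ and $N\ge3$, or $M=\mathbb S^2$ and $N\ge5$. There is a compact set $\Pi\subset\mathcal E_h$ such that every solution starting in $\Pi$ returns to $\Pi$ without colliding, and the first return map $\mathcal R\colon\Pi\to\Pi$ is well defined and continuous. Moreover, for a set $S$ of two symbols, there is a continuous surjection $\pi\colon\Pi\to S^\Z$ with $\pi\circ\mathcal R=\sigma\circ\pi$.
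\end{thm}

Let us compare our proof of Theorem \ref{thm:main} with the earlier ones. In \cite{BC}, as in Castelli's planar work \cite{Cas}, one minimises in a free homotopy class of $\hM$. Collisions are excluded by an obstacle problem, a blow-up analysis, and a case study of monogons and bigons based on a theorem of Hass and Scott.

The shortest earlier route known to us, and the closest work, is that of Bolotin and Kozlov \cite{BK}, which develops the global regularisation of \cite{Bol,KK}. Their results include the closed and the Euclidean cases for $C^3$ potentials, and also treat other exponents. They build a branched covering of the surface, compute its Euler characteristic, and equip it with a smooth metric whose minimal geodesics project to trajectories. They then apply the theory of geodesics on surfaces of negative Euler characteristic and discard the reversible homotopy classes. A non-compact surface must first be cut down to a geodesically convex compact domain. Our proof of Theorem \ref{thm:main} takes place on $M$ itself. It needs no covering surface, auxiliary metric, convexity, or count of reversible classes.

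Several of its ingredients are borrowed. The square root is Levi-Civita's \cite{LC}; we use it locally, whereas \cite{BC} avoids regularisation on purpose. The use of metric geometry, the shortcut at a conical point and the principle that colliding minimisers are reversible are in \cite{BK}; for the shortcut see also Montgomery \cite{Mon}. Our constraint is a non-abelian version of the one of Soave and Terracini \cite{ST12,ST13}, who prescribe winding numbers modulo $2$. In the Euclidean plane they obtain the conclusion of Lemma \ref{lem:reflection} through obstacles, blow-up and regularisation. An abelian counterpart of our dihedral obstruction appears in Yu \cite[Theorem 1.2]{Yu}. What we add is the group-valued constraint with its explicit words, and the observation that it suffices to take the square root of a minimising sequence, one chart at a time. For Theorem \ref{thm:symb} we do use a covering, together with Morse's device of taking limits of shortest segments \cite{Mor}.

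Two other results of \cite{BC} are neither used nor reproved. One is Theorem 5.2 there, on prescribed free homotopy classes; its role is played by our Theorem \ref{thm:general}, whose constraint is coarser. The other is Theorem 1.7 there, on conjugation under curvature assumptions.

\subsection{Outline of the paper}

Section \ref{sec:top} introduces the constraint and the words. Section \ref{sec:var} constructs the limit of a minimising sequence, and Section \ref{sec:coll} describes it at a collision. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:symb}, which is not needed for it, contains the proof of Theorem \ref{thm:symb}.

\section{Topological framework and irreversible loops}\label{sec:top}

A \emph{meridian} is an element of $\pi_1(\hM)$ which is freely homotopic to a small circle around a centre.

\begin{defn}
A homomorphism $\rho$ from $\pi_1(\hM)$ onto a group $\Gamma$ is \emph{involutive} if $\rho(\mu)^2=1$ for every meridian $\mu$. A loop in $\hM$ has \emph{type} $w\in\Gamma$ if $\rho$ maps its free homotopy class to the conjugacy class of $w$. We say that $w$ is
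\begin{itemize}
\item \emph{irreversible} if it is not conjugate to $w^{-1}$;
\item \emph{anchored} if some compact subset of $M$ meets every loop of type $w$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:dihedral}
If $\rho$ is involutive, a word in two meridians cannot have irreversible type.
\end{lem}

\begin{proof}
Let $x,y$ be the images of the two meridians. Since $x^2=y^2=1$, every word in them equals $(xy)^k$ or $(xy)^kx$ for some $k\in\Z$. Conjugation by $x$ inverts $(xy)^k$, and consequently $(xy)^kx$ is its own inverse.
\end{proof}

\begin{prop}\label{prop:words}
In each case of Theorem \ref{thm:main} there are an involutive homomorphism and irreversible, anchored elements $w_1,w_2,\dots$ such that, for $m\ne n$, no non-zero power of $w_m$ is conjugate to a non-zero power of $w_n$.
\end{prop}

\begin{proof}
\emph{Positive genus.} Choose two oriented simple closed curves $A_1,A_2\subset\hM$ which meet once, transversally. The algebraic intersection numbers with $A_1$ and $A_2$ define a homomorphism $\rho$ onto $\Z^2$. It kills the meridians, since these are contractible in $M$. Take $w_n=(1,n)$. Then $w_n\ne-w_n$, the $w_n$ are pairwise non-proportional, and every loop of type $w_n$ meets $A_1$.

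\emph{Plane and sphere.} Let $K=\{1,\ga,\gb,\gc\}$ be the Klein four-group, so that $\ga^2=\gb^2=\gc^2=\ga\gb\gc=1$. Put
\[
\Gamma=K*\langle\gd\mid\gd^2=1\rangle,\qquad w_n=\gb\gd\,\gc\gd\,(\ga\gd)^n .
\]
On the plane, $\pi_1(\hM)$ is freely generated by the standard meridians $\mu_1,\dots,\mu_N$, whose product is a large circle. On the sphere one adds the relation $\mu_1\cdots\mu_N=1$. We therefore obtain an involutive $\rho$ by sending $(\mu_1,\dots,\mu_N)$ to
\[
(\ga,\gb,\gd,1,\dots,1)\ \text{ on the plane},\qquad(\ga,\gb,\gd,\gd,\gc,1,\dots,1)\ \text{ on the sphere}.
\]

Each element of $\Gamma$ is a unique \emph{reduced word}, in which $\gd$ alternates with letters from $\{\ga,\gb,\gc\}$. Two reduced words of even length are conjugate only if they are cyclic permutations of each other \cite[Section IV.1]{LS}. Read cyclically and ignore $\gd$. In $w_n$ the letter $\gb$ is followed by $\gc$, while in $w_n^{-1}=(\gd\ga)^n\gd\gc\,\gd\gb$ it is followed by $\ga$. Thus $w_n$ is irreversible. Any non-zero power of $w_n$ contains $n$ letters $\ga$ for each letter $\gb$, so its conjugacy class determines $n$.

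On the sphere every element is anchored. On the plane, a loop which avoids a large disc has type $(\ga\gb\gd)^k=(\gc\gd)^k$ for some $k\in\Z$. This word contains no $\gb$, so it is not conjugate to $w_n$.
\end{proof}

\section{The variational framework}\label{sec:var}

The \emph{Jacobi metric} $g_J=(h-V)g$ is a $C^2$ Riemannian metric on $\hM$, and
\begin{equation}\label{eq:lower}
g_J\ge(h-\sup V)\,g .
\end{equation}
By the Maupertuis--Jacobi principle, its non-constant geodesics are the solutions of \eqref{eq:newton}, up to reparametrisation. Recall that, for a $C^2$ metric, a locally shortest curve with constant speed is a geodesic, and that a geodesic is determined by its initial position and velocity. Lengths are taken with respect to $g_J$, along Lipschitz curves.

\subsection{Local charts}

For $p\in M$, identify $T_pM$ isometrically with $\mathbb C$ and let $D$ be a small open disc centred at $0$. The \emph{chart at $p$} is the map $\vp\colon D\to M$ given by
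\[
\vp(z)=\exp_p(z)\ \text{ if }p\notin\mathcal C,\qquad\vp(z)=\exp_p(z^2)\ \text{ if }p\in\mathcal C .
\]
Its image is an embedded disc containing no centre except possibly $p$. We write $\hD=\vp^{-1}(\hM)$, which is $D$ in the first case and $D\setminus\{0\}$ in the second.

\begin{lem}\label{lem:chart}
At a centre with exponent $\alpha$ we have $\vp^*g_J=|z|^{2-2\alpha}G$, where $G$ is a $C^2$ Riemannian metric on $D$. It is invariant under $z\mapsto-z$, and at $0$ it is a multiple of the Euclidean metric.
\end{lem}

\begin{proof}
Since $d_g(\vp(z),p)=|z|^2$, formula \eqref{eq:V} gives the identity with
\[
G=\Big(\frac m\alpha+|z|^{2\alpha}(h-W\circ\vp)\Big)\frac{\vp^*g}{|z|^2},
\]
where the index $j$ is omitted. The first factor is positive and $C^2$. In normal coordinates $g=|dx|^2+O(|x|^2)$. Substituting $x=z^2$, we see that $\vp^*g-4|z|^2|dz|^2$ has smooth coefficients of size $O(|z|^6)$. Hence the second factor extends to a $C^2$ metric, equal to $4|dz|^2$ at $0$. The invariance follows from $\vp(-z)=\vp(z)$.
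\end{proof}

In any chart, let $d_J$ be the distance on $\hD$ defined by $\vp^*g_J$. After shrinking $D$, it is bounded below by a positive multiple of the Euclidean distance. At a centre, the $d_J$-diameter of $\{0<|z|<\ve\}$ is $O(\ve^{2-\alpha})$, so $d_J$ extends continuously to $D\times D$.

\subsection{Limits of minimising sequences}

\begin{prop}\label{prop:limit}
Let $\rho$ be involutive, let $w$ be irreversible and anchored, and let $L$ be the infimum of the lengths of loops of type $w$. Then $L>0$, and there are loops $\gamma_n$ of type $w$ converging uniformly to a loop $\gamma\colon\R/\Z\to M$ with the following property. Near any time $t_0$ we have $\gamma=\vp\circ\zeta$, where $\vp$ is the chart at $\gamma(t_0)$ and
\begin{equation}\label{eq:segment}
d_J(\zeta(s),\zeta(t))=L|s-t| .
\end{equation}
\end{prop}

\begin{proof}
Take loops $\gamma_n\colon\R/\Z\to\hM$ of type $w$ with constant speeds $L_n\to L$. They meet a fixed compact set and, by \eqref{eq:lower}, are equi-Lipschitz for the complete metric $g$. By the Arzel\`a--Ascoli theorem we may assume that $\gamma_n\to\gamma$ uniformly. If $L=0$, then $\gamma_n$ eventually lies in the image of one chart. It is then trivial or a power of a meridian, against Lemma \ref{lem:dihedral}.

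Let $I$ be a short compact interval centred at $t_0$. For large $n$, the path $\gamma_n|_I$ lifts through $\vp$ to a path $\zeta_n$ in $\hD$, which stays in a fixed compact subset of $D$. The map $\vp$ sends every loop in $\hD$ to a trivial loop or to an even power of a meridian, and $\rho$ kills both. Hence, for $s<t$ in $I$, we can replace $\zeta_n|_{[s,t]}$ by \emph{any} path in $\hD$ with the same endpoints without changing the type of $\gamma_n$. The new loop has length at least $L$, so
\[
L_n(t-s)-(L_n-L)\le d_J(\zeta_n(s),\zeta_n(t))\le L_n(t-s).
\]
In particular the $\zeta_n$ are equi-Lipschitz, and the limit $\zeta$ of a convergent subsequence is as required.
\end{proof}

\section{Colliding trajectories}\label{sec:coll}

The next lemma is all the analysis of collisions that we need.

\begin{lem}\label{lem:reflection}
In the chart at a centre with exponent $\alpha$, let $\zeta\colon(-\ve,\ve)\to D$ satisfy $\zeta(0)=0$ and \eqref{eq:segment} for some $L>0$. Then $\alpha=1$ and $\zeta(-t)=-\zeta(t)$.
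\end{lem}

\begin{proof}
Suppose that $\alpha>1$ and put $\beta=2-\alpha\in(0,1)$. By Lemma \ref{lem:chart}, the length element is $(\kappa+o(1))\,|d(z^\beta)|$ as $z\to0$, for some constant $\kappa>0$. Hence $d_J(0,z)=(\kappa+o(1))|z|^\beta$, and so $\kappa|\zeta(\pm t)|^\beta=Lt+o(t)$ as $t\to0^+$.

The points $\zeta(t)$ and $\zeta(-t)$ lie in a closed sector of angle at most $\pi$. A branch of $z^\beta$ maps it onto a sector of angle at most $\beta\pi<\pi$, where the straight segment between the two images avoids the origin. Using this segment as a competitor, we get
\[
2Lt=d_J(\zeta(-t),\zeta(t))\le2Lt\,\sin(\beta\pi/2)+o(t),
\]
which is false for small $t$.

Thus $\alpha=1$. Since a path can be pushed off the origin at arbitrarily small cost, $d_J$ is the distance of the $C^2$ metric $G$, and $\zeta$ is a geodesic of $G$. By symmetry, so is $t\mapsto-\zeta(-t)$. The two have the same position and velocity at $t=0$, hence they coincide.
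\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove a statement which holds on every surface and for any number of centres.

\begin{thm}\label{thm:general}
Let $\rho$ be involutive and let $w$ be irreversible and anchored. Then among the loops of type $w$ in $\hM$ there is a shortest one. Up to reparametrisation, it is a periodic classical solution of \eqref{eq:newton}.
\end{thm}

\begin{proof}
Let $\gamma_n$ and $\gamma$ be as in Proposition \ref{prop:limit}, and regard $\gamma$ as a $1$-periodic curve on $\R$. By \eqref{eq:segment}, its collision times are isolated, and between them it is a geodesic of $g_J$ with speed $L$. If there are no collisions, $\gamma$ is a closed geodesic of length $L$. It is homotopic in $\hM$ to $\gamma_n$ for large $n$, and we are done.

Otherwise, shift time so that $0$ and $T>0$ are consecutive collision times. As $\vp(-z)=\vp(z)$, Lemma \ref{lem:reflection} gives $\gamma(-t)=\gamma(t)$ for small $t$. By uniqueness of geodesics this persists for $0\le t\le T$. The same applies at every collision, so the set of collision times is $T\Z$, and $\gamma$ is even and $2T$-periodic. The integer $1/T$ is even: otherwise $\gamma$ would be $T$-periodic, so that $\gamma(T-t)=\gamma(t)$ and $\dot\gamma(T/2)=0$. Thus the loop $\gamma$ consists of $k=1/(2T)$ round trips along the arc $\gamma|_{[0,T]}$.

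Let $U$ and $U'$ be the images of the charts at $\gamma(0)$ and $\gamma(T)$; they may coincide. Choose $\ve\in(0,T/2)$ with $\gamma([-\ve,\ve])\subset U$ and $\gamma([T-\ve,T+\ve])\subset U'$, and put $\eta=\gamma|_{[\ve,T-\ve]}$. For large $n$, a small homotopy in $\hM$ makes $\gamma_n$ agree with $\gamma$ at all times at distance at least $\ve$ from $T\Z$, and leaves the remaining pieces in $U$ or $U'$. Hence $\gamma_n$ is freely homotopic to
\[
\lambda_1\,(\eta\lambda_1'\eta^{-1})\cdots\lambda_k\,(\eta\lambda_k'\eta^{-1}),
\]
where the $\lambda_i$ are loops in the punctured disc $U\setminus\mathcal C$ and the $\lambda_i'$ are loops in $U'\setminus\mathcal C$. This is a word in two meridians, which contradicts Lemma \ref{lem:dihedral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:words} and Theorem \ref{thm:general} give closed geodesics $q_n\colon\R/\Z\to\hM$ of type $w_n$, for all $n\ge1$. Suppose that $q_m$ and $q_n$ have the same support. The compact set $\{(s,t):q_m(s)=q_n(t)\}$ is then infinite, so it has a non-isolated point. There the two velocities are parallel, because transversal intersections are isolated. By uniqueness, $q_m$ and $q_n$ are iterates, possibly reversed, of one closed geodesic. Hence a non-zero power of $w_m$ is conjugate to a non-zero power of $w_n$, and $m=n$.
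\end{proof}

\section{Construction of symbolic dynamics}\label{sec:symb}

In this section $M$ is the plane or the sphere, and $K$, $\Gamma$, $\rho$, $w_n$ are as in the proof of Proposition \ref{prop:words}. We realise bi-infinite products of the words $w_n$ by orbits.

\subsection{Lines and gates}

Let $\widehat X\to\hM$ be the covering with deck group $\Gamma$ defined by $\rho$, with the lifted Jacobi metric. Over the punctured disc $\vp(\hD)$ around a centre, each component is a copy of $\hD$ if the meridian has non-trivial image, and of $\hD/\pm$ otherwise. Adding the origin to each copy gives a locally compact length space $(X,d_X)$. The group $\Gamma$ acts on it properly by isometries, with quotient $M$.

By \eqref{eq:lower}, a Cauchy sequence in $X$ converges after projection to $M$. It therefore ends up in one component of the preimage of a small closed disc. That component is compact, so $X$ is complete. In a complete, locally compact length space, closed balls are compact and any two points are joined by a shortest path \cite[Section 2.5]{BBI}.

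A \emph{line} is an isometric embedding $\ell\colon\R\to X$. Within $\widehat X$ it is a geodesic. If $\ell(t_0)$ is an added point, then Lemma \ref{lem:reflection}, applied to $\ell$ or to a lift of it from $D/\pm$ to $D$, gives
\begin{equation}\label{eq:mirror}
\ell(t_0-t)=x\,\ell(t_0+t)
\end{equation}
for small $t$, where $x$ generates the stabiliser of that point. Thus a line has at most one continuation at every point. Two lines which agree on an interval therefore coincide, and \eqref{eq:mirror} holds for all $t$.

Let $B\subset M$ be a closed disc with $c_1,c_2$ in its interior and containing no other centre, and let $E$ be the closure of $M\setminus B$. Take the base point on $\partial B$, with $\mu_1,\mu_2$ running in $B$ and the other $\mu_j$ in $E$. Then $\rho$ maps $\pi_1(B\setminus\mathcal C)$ onto $K$, and $\pi_1(E\setminus\mathcal C)$ onto $H=\langle\gc,\gd\rangle$. Let $\widetilde B,\widetilde E\subset X$ be the components of the preimages of $B,E$ which contain the lifted base point. Since $K$ is finite, $\widetilde B$ is compact.

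For a sequence $s=(s_k)_{k\in\Z}$ of positive integers, define elements $u_k(s)\in\Gamma$ and \emph{gates} $B_k(s)$ by
\[
u_0(s)=1,\qquad u_{k+1}(s)=u_k(s)\,w_{s_k},\qquad B_k(s)=u_k(s)\widetilde B\qquad(k\in\Z).
\]

\begin{lem}\label{lem:gates}
If $i<k<j$, every path in $X$ from $B_i(s)$ to $B_j(s)$ meets $B_k(s)$.
\end{lem}

\begin{proof}
Translating by $u_k(s)^{-1}$ and shifting $s$, we may assume that $k=0$. The pieces $u\widetilde B$ and $u\widetilde E$, labelled by the cosets $uK$ and $uH$, form a locally finite closed cover of $X$. If two pieces meet, they share a lift of the base point, so their labels intersect.

Let $P\subset\Gamma$ consist of the reduced words which begin with $\ga$ or $\gb$. Then $P\gc=P\gd=P$, and right multiplication by $K$ does not change the first letter of a word outside $K$. Hence every label other than $K$ is contained in $P$ or disjoint from it. A path which avoids $\widetilde B$ cannot pass from one kind of label to the other. Finally, $u_j(s)$ begins with $\gb\gd$, while $u_i(s)$ begins with $\gd$.
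\end{proof}

\subsection{Itineraries}

The function $\psi=\max\{0,1-d_X(\cdot,\widetilde B)\}$ is $K$-invariant. Let $\Delta$ be the diameter of its support. Since the action is proper, we can choose a set $S$ of two positive integers with $d_X(\widetilde B,w_n\widetilde B)>2\Delta$ for $n\in S$. Put $\Lambda=\max_{n\in S}\operatorname{diam}(\widetilde B\cup w_n\widetilde B)$.

A line $\ell$ \emph{follows} $s\in S^\Z$ if $\ell(t_k)\in B_k(s)$ for some increasing sequence $(t_k)_{k\in\Z}$. As $\ell$ is isometric, we then have
\begin{equation}\label{eq:gaps}
2\Delta<t_{k+1}-t_k\le\Lambda .
\end{equation}

\begin{lem}\label{lem:itinerary}
Every $s\in S^\Z$ is followed by a line. Moreover, suppose that $\ell$ follows $s$ and that $t\mapsto u^{-1}\ell(t_*\pm t)$ follows $s'$, where $u\in\Gamma$ and $t_*\in\R$. Then the sign is $+$, and for some $k$ we have $u\in u_k(s)K$ and $s'=\sigma^ks$.
\end{lem}

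\begin{proof}
By Lemma \ref{lem:gates}, a unit speed shortest path from $B_{-m}(s)$ to $B_m(s)$ meets the intermediate gates at increasing times $t_k$, and these satisfy \eqref{eq:gaps}. Normalise $t_0=0$ and let $m\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a line following $s$.

For the second assertion, consider the graph whose vertices are the cosets $vK$, with one oriented edge from $vK$ to $v\gd K$ for each $v\in\Gamma$. The edges $v$ and $v\gd$ are opposite to each other. By uniqueness of reduced words this graph is a tree, essentially the Bass--Serre tree of $\Gamma$. Two different edges leaving a vertex have the form $v$ and $vy$ with $y\in\{\ga,\gb,\gc\}$. Call $y$ the \emph{turn} between them; it is $\Gamma$-invariant and does not depend on their order. The vertices $u_k(s)K$ lie on an oriented geodesic $A(s)$ of the tree, whose turns read
\[
\cdots\,\gb\,\gc\,\underbrace{\ga\cdots\ga}_{s_0}\,\gb\,\gc\,\underbrace{\ga\cdots\ga}_{s_1}\,\cdots,
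\]
and they are exactly its vertices with turn $\gb$.

The line $\ell$ meets each gate $uB_i(s')$. By \eqref{eq:gaps}, it does so within distance $\Lambda$ of a gate $B_{j}(s)$, where $j=j(i)$ tends to $\pm\infty$ as $i\to+\infty$ and to $\mp\infty$ as $i\to-\infty$. By properness, the elements $u_j(s)^{-1}u\,u_i(s')$ range over a finite set. Hence the geodesics $uA(s')$ and $A(s)$ have the same ends. They therefore coincide, with equal or opposite orientations according to the sign. Opposite orientations are impossible, because on both geodesics each turn $\gb$ is followed by $\gc$ and preceded by $\ga$. The vertex $uK$ has turn $\gb$, so it equals some $u_k(s)K$. Reading the turns from there gives $s'=\sigma^ks$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symb}]
Let $\ell$ follow $s$. The function $t\mapsto\psi(u_k(s)^{-1}\ell(t))$ is non-negative, equals $1$ at $t_k$, and is supported in $[t_k-\Delta,t_k+\Delta]$. Let $\tau_k(s,\ell)$ be its barycentre. By \eqref{eq:gaps}, $\tau_k$ is strictly increasing in $k$. Put
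\[
Z=\{(s,\ell):\ s\in S^\Z,\ \ell\text{ follows }s,\ \tau_0(s,\ell)=0\},
\]
where lines carry the topology of locally uniform convergence. On $Z$ we have $|t_k|\le\Delta+|k|\Lambda$. Hence each $\tau_k$ is continuous, and $Z$ is compact by the Arzel\`a--Ascoli theorem. By Lemma \ref{lem:itinerary}, every $s$ occurs in $Z$. Define a continuous map $F\colon Z\to Z$ by
\[
F(s,\ell)=\big(\sigma s,\ w_{s_0}^{-1}\,\ell(\,\cdot+\tau_1(s,\ell))\big).
\]

Lemma \ref{lem:itinerary} excludes \eqref{eq:mirror}, so the lines in $Z$ avoid the added points and project to classical solutions. Let $\iota(s,\ell)\in\mathcal E_h$ be the state of this solution at the point below $\ell(0)$. The map $\iota$ is continuous, since uniformly convergent unit speed geodesics converge together with their velocities. Thus $\Pi=\iota(Z)$ is compact.

Suppose that the solution starting at $\iota(s,\ell)$ reaches $\iota(s',\ell')$ after Jacobi length $t_*\ge0$. By uniqueness of geodesics and of lifts, $\ell'=u^{-1}\ell(t_*+\cdot\,)$ for some $u\in\Gamma$. Lemma \ref{lem:itinerary} and the $K$-invariance of $\psi$ give, for some $k$,
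\[
s'=\sigma^ks,\qquad0=\tau_0(s',\ell')=\tau_k(s,\ell)-t_* .
\]
For $t_*=0$ this forces $k=0$, so $\pi(\iota(s,\ell))=s$ defines a surjection $\pi\colon\Pi\to S^\Z$. It also shows that the first return to $\Pi$ occurs at length $\tau_1$, so that $\mathcal R\circ\iota=\iota\circ F$. Since $Z$ is compact, $\iota$ is a quotient map onto $\Pi$. Therefore $\pi$ and $\mathcal R$ are continuous, and $\pi\circ\mathcal R=\sigma\circ\pi$.
\end{proof}

\end{document}
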